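\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\fd}{fin.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\p}{\mathbf{P}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
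\newcommand{\lt}{\otimes^{\mathbf{L}}}

\begin{document}

\title[Endomorphism algebras of $\tau$-tilting modules and silting complexes]{Finitistic dimensions of endomorphism algebras of $\tau$-tilting modules and 2-term silting complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two realization theorems. Up to one extra vertex and a tilt, every factor algebra of a quasi-hereditary algebra is the endomorphism algebra of a $\tau$-tilting module over an algebra of global dimension two. This disproves a conjecture of Suarez. Up to one extra vertex, every large enough cyclic cover of a positively graded algebra is the endomorphism algebra of a 2-term silting complex over an algebra of finite global dimension. Using translation functors for $\mathfrak{gl}_2$, we deduce that in both settings the endomorphism algebra can have infinite finitistic dimension.
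\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field and $A$ is a finite dimensional $k$-algebra. Classical tilting changes the global dimension by at most one \cite[III.3.4]{ha}. Tilting modules have two closely related generalizations, the $\tau$-tilting modules and the 2-term silting complexes \cite{air}, and one would like to know how much homological control they retain.

Buan and Zhou \cite{bz} proved that if $\gld A\leq 2$, then $\gld\End_{D^b(A)}(\p)\leq 7$ for every 2-term silting complex $\p$. They also showed that this global dimension can be infinite once $\gld A\geq 3$. Suarez \cite{su} studied the same question for a $\tau$-tilting module $T$. She gave examples with $\gld\End_A(T)=\infty$ for each finite value $\gld A\geq 3$. For $\gld A=2$, she proved that $\gld \End_A(T)$ is finite when $A$ is monomial or special biserial, and she conjectured that it is always finite \cite[Section 3]{su}.

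Where the global dimension is infinite, the next invariant to consider is the finitistic dimension $\fd B$. This is the supremum of the finite projective dimensions of finite dimensional right $B$-modules. It was recently shown in \cite{op} that $\fd B$ can be infinite. One could still hope that it is finite for algebras lying a single $\tau$-tilting or silting step away from an algebra of finite global dimension. We show that this is false in both cases.

\begin{theorem}\label{Main1}
Let $k$ have characteristic zero.
\begin{itemize}
\item[(a)] There is an algebra $A$ with $\gld A=2$ and a $\tau$-tilting $A$-module $T$ such that $\fd\End_A(T)=\infty$.
\item[(b)] There is an algebra $A$ with $\gld A<\infty$ and a 2-term silting complex $\p$ in $K^b(\proj A)$ such that $\fd\End_{D^b(A)}(\p)=\infty$.
\end{itemize}
\end{theorem}

The value $2$ in (a) is optimal, because a $\tau$-tilting module over a hereditary algebra is a tilting module. We do not determine the least possible value of $\gld A$ in (b). It is at least $3$ by \cite{bz}.

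Theorem \ref{Main1} comes from two realization theorems, which hold in any characteristic. The first identifies exactly which algebras can be reached from global dimension two by adding a vertex. Recall that a $\tau$-tilting module $T$ is a tilting module over $A/\ann T$, so that $A/\ann T$ and $\End_A(T)$ are derived equivalent.

\begin{theorem}\label{Main2}
The following are equivalent for a non-zero basic algebra $\Lambda$.
\begin{itemize}
\item[(a)] There is an algebra $A$ with $\gld A=2$ and a $\tau$-tilting $A$-module $T$ such that $A/\ann T$ is a one-point coextension of $\Lambda$.
\item[(b)] $\Lambda$ is a factor algebra of a quasi-hereditary algebra.
\item[(c)] There is a complete set of primitive orthogonal idempotents $e_1,\dots,e_n$ in $\Lambda$ with $e_i(\rad\Lambda)e_i\subset\Lambda(e_1+\dots+e_{i-1})\Lambda$ for all $i$.
\end{itemize}
When these hold, $A$ and $T$ can be chosen so that there is an exact functor $\md\Lambda\to\md\End_A(T)$ which preserves projective dimensions.
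\end{theorem}

Condition (c) is mild. It holds whenever each indecomposable projective $\Lambda$-module has endomorphism ring $k$. In particular, the conjecture of Suarez fails, and it already does so for the Auslander algebra of $k[x]/(x^3)$.

Now let $\Lambda=\Lambda_0\oplus\dots\oplus\Lambda_\ell$ be a graded algebra, with $\ell\geq1$. For $m>\ell$, its \emph{$m$-fold cyclic cover} $\Lambda^{(m)}$ is the algebra of $m\times m$ matrices whose $(s,t)$-entry lies in $\Lambda_i$, where $0\leq i<m$ and $i\equiv t-s$ modulo $m$. If $\Lambda_0$ is basic and semisimple, then $\Lambda^{(m)}$ satisfies (c). These covers also arise from silting complexes.

\begin{theorem}\label{Main3}
Assume that $\gld\Lambda_0<\infty$ and $m\geq3\ell$. Then there is an algebra $A$ with $\gld A<\infty$ and a 2-term silting complex $\p$ in $K^b(\proj A)$ such that $\End_{D^b(A)}(\p)$ is a one-point extension of $\Lambda^{(m)}$.
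\end{theorem}

One-point extensions and coextensions preserve singularity categories \cite[Section 4]{ch}. So the endomorphism algebras in Theorems \ref{Main2} and \ref{Main3} have the singularity categories of $\Lambda$ and $\Lambda^{(m)}$, respectively.

To deduce Theorem \ref{Main1}, we need a suitable graded algebra of infinite finitistic dimension. We give a short, self-contained construction of one with ten simple modules. Its strategy is borrowed from \cite{op}: one looks for a bimodule whose derived tensor powers kill modules after arbitrarily many steps, each step producing an object together with an odd shift of it. We obtain such a bimodule from the translation functors \cite{ja} for $\mathfrak{gl}_2$.

Section 1 fixes notation, and Section 2 contains the general lemmas. Theorem \ref{Main3} is proved in Section 3 and Theorem \ref{Main2} in Section 4. Section 5 has three examples, the last of which gives Theorem \ref{Main1}.

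\section{Background and notation}

Unless stated otherwise, algebras and modules are finite dimensional over $k$, and modules are right modules. Paths in a quiver are composed from left to right, and $D=\Hom_k(-,k)$. For a module $M$, we write $\add M$ for the category of direct summands of finite direct sums of copies of $M$, and $\Fac M$ for the category of factor modules of such sums.

A \emph{one-point extension}, respectively a \emph{one-point coextension}, of $\Lambda$ is an algebra of the form
\[
\begin{pmatrix}k&M\\0&\Lambda\end{pmatrix},\qquad\text{respectively}\qquad\begin{pmatrix}\Lambda&N\\0&k\end{pmatrix},
\]
with $M$ a right and $N$ a left $\Lambda$-module. Projective $\Lambda$-modules stay projective over a one-point extension $B$. Hence $\pd Y_B=\pd Y_\Lambda$ for each $\Lambda$-module $Y$. For an $R$-bimodule $X$, the \emph{trivial extension} $R\ltimes X$ is the algebra $R\oplus X$ with $X^2=0$.

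A complex $\p$ in $K^b(\proj A)$ concentrated in degrees $-1$ and $0$ is \emph{silting} if $\Hom(\p,\p[1])=0$ and $\p$ generates $K^b(\proj A)$ as a thick subcategory. An $A$-module $T$ is \emph{$\tau$-rigid} if $\Hom_A(T,\tau T)=0$. It is \emph{$\tau$-tilting} if in addition it has as many non-isomorphic indecomposable summands as $A$ has simple modules. We use the following facts from \cite[Propositions 1.2, 2.2, 2.4 and Theorem 2.10]{air}.

\begin{proposition}\label{prop:air}
Let $M$ be an $A$-module with minimal projective presentation $p$.
\begin{itemize}
\item[(a)] For an $A$-module $Y$, we have $\Hom_A(Y,\tau M)=0$ if and only if $\Hom_A(p,Y)$ is surjective.
\item[(b)] If $M$ is $\tau$-rigid, there is a $\tau$-tilting module $T$ with $M\in\add T$ and $\Fac T=\{Y\mid\Hom_A(Y,\tau M)=0\}$.
\item[(c)] If $T$ is $\tau$-tilting, then $\Ext^1_A(T,\Fac T)=0$ and $T$ is a tilting module over $A/\ann T$.
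\end{itemize}
\end{proposition}

We need two facts about quasi-hereditary algebras. The first is part of the definition, and the second is \cite[Theorem 2]{dr1}.

\begin{proposition}\label{prop:dr}
Let $C$ be an algebra.
\begin{itemize}
\item[(a)] If $C$ is quasi-hereditary, it has a chain of idempotent ideals $0=J_0\subset\dots\subset J_r=C$ with $J_s(\rad C)J_s\subset J_{s-1}$ for all $s\geq 1$.
\item[(b)] If $\gld C\leq2$, then $C$ is quasi-hereditary.
\end{itemize}
\end{proposition}

\section{Preliminaries}

Both realization theorems rest on a way of adjoining a vertex so that a prescribed ideal factors through it. Constructions of this type go back to MacPherson and Vilonen \cite{mv}.

Let $C$ be an algebra, $U$ a left $C$-module, $V$ a right $C$-module, and $\mu\colon U\otimes_kV\to\rad C$ a map of $C$-bimodules. Define a $C$-bimodule pairing
\[
(C\oplus U)\otimes_k(C\oplus V)\to C,\qquad \langle(c,u),(c',v)\rangle=cc'+\mu(u\otimes v).
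\]
The rule $(y\otimes x)(y'\otimes x')=y\langle x,y'\rangle\otimes x'$ is an associative product on $(C\oplus V)\otimes_C(C\oplus U)$. Adjoining an identity element gives an algebra
\[
C[\mu]=\begin{pmatrix}C&U\\V&k\oplus(V\otimes_CU)\end{pmatrix},
\]
in which $uv=\mu(u\otimes v)$ and $vu=v\otimes u$ for $u\in U$ and $v\in V$. We write $f$ for the identity element of the corner $C$, and put $e=1-f$.

\begin{lemma}\label{lem:basic}
Let $A=C[\mu]$. Then $A/AfA\cong k$ and $A/AeA\cong C/\im\mu$, and
\[
\rad A=\rad C\oplus U\oplus V\oplus(V\otimes_CU).
\]
In particular, $e$ is primitive and $A/\rad A\cong (C/\rad C)\times k$.
\end{lemma}

\begin{proof}
The two isomorphisms follow from the definition. The displayed sum is an ideal $\mathfrak r$, since $\im\mu\subset\rad C$, and $A/\mathfrak r\cong(C/\rad C)\times k$. The corner $f\mathfrak rf=\rad C$ is nilpotent. So is $e\mathfrak re=VU$, since $(VU)^{s+1}=V(\im\mu)^sU$. Hence the image of $\mathfrak r$ in $A/\rad A$ contains no non-zero central idempotent, and it is therefore zero.
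\end{proof}

\begin{lemma}\label{lem:gld}
If $V$ is projective, then $\gld C[\mu]\leq\max\{\gld C,\ \pd{}_CU+2\}$.
\end{lemma}

\begin{proof}
We may assume that $\gld C<\infty$. Let $A=C[\mu]$, and let $S$ be the simple module $A/AfA$. The kernel of $eA\to S$ is $eAfA=V\otimes_CfA$, which is projective. So $\pd S\leq1$.

Let $M$ be an $A$-module, and let $\q$ be a minimal projective resolution of the $C$-module $Mf$. Multiplication gives a triangle
\[
\q\otimes_CfA\to M\to\z\to(\q\otimes_CfA)[1].
\]
Its first term is a complex of projective $A$-modules in degrees $-\gld C,\dots,0$. The complex $\z f$ is the cone of $\q\to Mf$, so it is acyclic. Thus all cohomology of $\z$ lies in $\add S$. The complex $\z e$ is the cone of $\q\otimes_CU\to Me$, so this cohomology is concentrated in degrees $-\pd U-1,\dots,0$. Hence $\Hom(\z,Y[i])=0$ for all $A$-modules $Y$ and all $i>\pd U+2$. The triangle now gives the bound on $\pd M$.
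\end{proof}

The next lemma transports projective dimensions to the endomorphism algebra of a $\tau$-tilting module.

\begin{lemma}\label{lem:embed}
Let $T$ be a $\tau$-tilting $A$-module and $B=\End_A(T)$. Let $\Lambda$ be a factor algebra of $A$ with $\Lambda_A\in\add T$. Then $\Hom_A(T,-)\colon\md\Lambda\to\md B$ is exact and preserves projective dimensions.
\end{lemma}

\begin{proof}
We have $\md\Lambda\subset\Fac T$, so the functor is exact by Proposition \ref{prop:air} (c). Moreover, $\Hom_A(T,-)$ is an equivalence from $\add T$ to $\proj B$. It therefore takes projective $\Lambda$-modules to projective $B$-modules, and radical maps between them to radical maps. So it preserves minimal projective resolutions and their lengths.
\end{proof}

Finally, we need a special case of the known formulas for homological dimensions over trivial extensions \cite{pr,my}. We include a proof.

\begin{lemma}\label{lem:triv}
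Let $R$ be an algebra of finite global dimension and $X$ an $R$-bimodule. Put $\Lambda=R\ltimes X$ and $F=-\lt_RX$. Let $Y$ be an $R$-module, viewed also as a $\Lambda$-module.
\begin{itemize}
\item[(a)] If $F^jY=0$ for some $j$, then $\pd Y_\Lambda<\infty$.
\item[(b)] If $F^jY\neq0$, then $\pd Y_\Lambda\geq j$.
\end{itemize}
In particular, if $X\lt_RX=0$, then $\gld\Lambda<\infty$.
\end{lemma}

\begin{proof}
Each object of $D^b(R)$ is represented by a bounded complex $\q$ of projective $R$-modules. There is an exact sequence of complexes of $\Lambda$-modules
\begin{equation}\label{eq:ses}
0\to\q\otimes_RX\to\q\otimes_R\Lambda\to\q\to0,
\end{equation}
where $X$ acts as zero on the outer terms. The middle term lies in $K^b(\proj\Lambda)$. So $\q$ is perfect over $\Lambda$ if $F\q$ is, and (a) follows.

For (b), grade $\Lambda$ with $R$ in degree $0$ and $X$ in degree $1$. Then \eqref{eq:ses} is a sequence of complexes of graded modules. Applying $-\lt_\Lambda R$ gives a triangle of complexes of graded $R$-modules. Its middle term is $\q$, in internal degree $0$, and its first term lies in positive internal degrees. The map between them is therefore zero, and
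\[
\q\lt_\Lambda R\cong\q\oplus(F\q\lt_\Lambda R)[1].
\]
By iteration, $F^jY[j]$ is a direct summand of $Y\lt_\Lambda R$. The complex $F^jY$ has no cohomology in positive degrees. If it is non-zero, then $\Tor^\Lambda_i(Y,R)\neq0$ for some $i\geq j$.

The last statement is (a) applied to the simple modules.
\end{proof}

\section{The silting case}

We first treat factor algebras by ideals whose left and right supports are separated by an idempotent. The complex used below is a silting mutation of $A[1]$ in the sense of \cite{ai}.

\begin{proposition}\label{prop:silt}
Let $C$ be an algebra of finite global dimension. Let $I$ be an ideal and $\varepsilon$ an idempotent of $C$ with $I=I\varepsilon C$ and $\varepsilon I=0$. Then there is an algebra $A$ with $\gld A\leq\gld C+2$ and a 2-term silting complex $\p$ in $K^b(\proj A)$ such that $\End_{D^b(A)}(\p)$ is a one-point extension of $C/I$.
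\end{proposition}

\begin{proof}
We have $I^2=I\varepsilon I=0$, so $I\subset\rad C$. Take $U=I$ and $V=\varepsilon C$, and let $\mu$ be multiplication, so that $\im\mu=I$. Put $A=C[\mu]$. Then $A/AeA\cong C/I$, and Lemma \ref{lem:gld} gives the bound on $\gld A$. Since $V\otimes_CU\cong\varepsilon I=0$, we have $eAe=k$.

Let $\p_f$ be the multiplication map $fAe\otimes_keA\to fA$, viewed as a complex in degrees $-1$ and $0$, and let
\[
\p=eA[1]\oplus\p_f.
\]
We have $H^0(\p_f)=fA/fAeA\cong A/AeA$. The triangle
\begin{equation}\label{eq:tri}
fAe\otimes_keA\to fA\to\p_f\to(fAe\otimes_keA)[1]
\end{equation}
shows that $\p$ generates $K^b(\proj A)$.

As $eAe=k$, the complex $\p_fe$ is acyclic. This means that
\begin{equation}\label{eq:orth}
\Hom(eA,\p_f[i])=0\quad\text{for all }i.
\end{equation}
Applying $\Hom(-,\p_f[i])$ to \eqref{eq:tri}, we obtain
\begin{equation}\label{eq:end}
\Hom(\p_f,\p_f[i])\cong\Hom(fA,\p_f[i])\cong H^i(\p_f)f.
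\end{equation}
By \eqref{eq:orth} and \eqref{eq:end}, we have $\Hom(\p,\p_f[1])=0$. Also $\Hom(\p,eA[2])=0$ for degree reasons. So $\p$ is silting.

The algebra homomorphism $H^0\colon\End(\p_f)\to\End_A(A/AeA)\cong C/I$ is surjective, since maps of modules lift to projective presentations. The two algebras have the same dimension by \eqref{eq:end}, so it is an isomorphism. Finally, $\End(eA[1])=k$, and $\Hom(eA[1],\p_f)=0$ by \eqref{eq:orth}. Hence
\[
\End_{D^b(A)}(\p)\cong\begin{pmatrix}k&\Hom(\p_f,eA[1])\\0&C/I\end{pmatrix}.\qedhere
\]
\end{proof}

It remains to show that cyclic covers have this form. We do so by removing the relations at one place on the cycle.

\begin{proof}[Proof of Theorem \ref{Main3}]
Index the rows and columns of $\Lambda^{(m)}$ by $1,\dots,m$. Let $R$ be the sum of the $(s,t)$-entries with $s\leq t$, and let $X$ be the sum of those with $s>t$. Then $R$ is a triangular matrix algebra with all diagonal entries $\Lambda_0$, so $\gld R<\infty$. For $r\leq m$, let $\varepsilon_r\in R$ be the sum of the first $r$ diagonal matrix units.

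The $(s,t)$-entry of $X$ is $\Lambda_{m+t-s}$. It vanishes unless $s-t\geq m-\ell$, and this forces $t\leq\ell$ and $s>m-\ell\geq2\ell$. Therefore
\[
X=X\varepsilon_\ell\qquad\text{and}\qquad\varepsilon_{2\ell}X=0.
\]
In particular $X^2=0$. A product of entries of $R$ and $X$, in either order, which lands in position $(s,t)$ has degree $m+t-s$. It is thus zero if $s\leq t$. So $X$ is an $R$-bimodule and $\Lambda^{(m)}=R\ltimes X$.

Consider the $R$-bimodule $Q=X\otimes_k\varepsilon_\ell R$. Multiplication is a surjective bimodule map $\pi\colon Q\to X$. Since $\Lambda$ lives in degrees at most $\ell$, we have $\varepsilon_\ell R=\varepsilon_\ell R\varepsilon_{2\ell}$. Hence
\begin{equation}\label{eq:supp}
Q=Q\varepsilon_{2\ell}\qquad\text{and}\qquad\varepsilon_{2\ell}Q=0.
\end{equation}
As a right module $Q$ is projective, so $Q\lt_RQ\cong X\otimes_k\varepsilon_\ell Q=0$. By Lemma \ref{lem:triv}, the algebra $C=R\ltimes Q$ has finite global dimension.

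The kernel $I$ of $\pi$ is an ideal of $C$ with $C/I\cong\Lambda^{(m)}$. By \eqref{eq:supp}, we have $I=I\varepsilon_{2\ell}$ and $\varepsilon_{2\ell}I=0$. Now apply Proposition \ref{prop:silt} with $\varepsilon=\varepsilon_{2\ell}$.
\end{proof}

\section{The case of global dimension 2}

Here we prove Theorem \ref{Main2}. Fix a non-zero basic algebra $\Lambda$. The first two lemmas concern condition (c) of the theorem. They are close to the constructions of Dlab and Ringel in \cite{dr2}, and we make no claim of novelty for them.

\begin{lemma}\label{lem:bc}
If $\Lambda$ is a factor algebra of a quasi-hereditary algebra $C$, then $\Lambda$ satisfies \textup{(c)}.
\end{lemma}

\begin{proof}
Take a chain of ideals $J_s$ as in Proposition \ref{prop:dr} (a), and a complete set of primitive orthogonal idempotents of $C$. Each $J_s$ is generated by those members of the set which it contains. Number the set as $g_1,g_2,\dots$ in such a way that, for each $s$, the members of $J_s$ come first. If $g_i\in J_s\setminus J_{s-1}$, then
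\[
g_i(\rad C)g_i\subset J_{s-1}\subset C(g_1+\dots+g_{i-1})C.
\]
The surjection $C\to\Lambda$ maps $\rad C$ onto $\rad\Lambda$. So the non-zero images of the $g_i$ have the required property.
\end{proof}

\begin{lemma}\label{lem:cover}
If $\Lambda$ satisfies \textup{(c)}, then $\Lambda\cong C/I$ with $\gld C\leq2$ and $I\subset\rad C$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $\Lambda=k$. Let $n>1$ and put $g=1-e_n$. The algebra $g\Lambda g$ satisfies (c). So there is a surjection $\varphi\colon C'\to g\Lambda g$ with $\gld C'\leq2$ and $\ker\varphi\subset\rad C'$.

Choose epimorphisms $\alpha\colon U\to g\Lambda e_n$ and $\beta\colon V\to e_n\Lambda g$, with $U$ a projective left $C'$-module and $V$ a projective right $C'$-module. Since $\Lambda$ is basic, the bimodule map $u\otimes v\mapsto\alpha(u)\beta(v)$ takes values in $\rad(g\Lambda g)=\varphi(\rad C')$. The bimodule $U\otimes_kV$ is projective, so this map lifts to a bimodule map $\mu\colon U\otimes_kV\to\rad C'$.

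Let $C=C'[\mu]$. Then $\gld C\leq2$ by Lemma \ref{lem:gld}. The maps $\varphi$, $\alpha$ and $\beta$, together with $e\mapsto e_n$ and $v\otimes u\mapsto\beta(v)\alpha(u)$, define an algebra homomorphism $C\to\Lambda$. It is surjective, because (c) gives $e_n\Lambda e_n=ke_n+e_n\Lambda g\Lambda e_n$. By Lemma \ref{lem:basic}, both algebras are $k^n$ modulo their radicals, so the kernel lies in $\rad C$.
\end{proof}

The main step is to turn an arbitrary ideal in the radical into the annihilator of a $\tau$-tilting module.

\begin{proposition}\label{prop:tau}
Let $\Lambda=C/I$ with $I\subset\rad C$. There is an algebra $A$ with $\gld A\leq\max\{\gld C,2\}$ and a $\tau$-tilting $A$-module $T$ such that
\begin{itemize}
\item[(i)] $\ann T\neq0$, and $A/\ann T$ is a one-point coextension of $\Lambda$;
\item[(ii)] $\Lambda_A\in\add T$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose generators $r_1,\dots,r_m$ of the ideal $I$ with $m\geq2$, allowing zeros. Let $U$ be the free left $C$-module on $a_1,\dots,a_m$, and let $V$ be the free right $C$-module on $b_1,\dots,b_m$. Define
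\[
\mu(a_i\otimes b_j)=\begin{cases}r_i&\text{if }i=j,\\0&\text{if }i\neq j,\end{cases}
\]
and put $A=C[\mu]$. The bound on $\gld A$ is Lemma \ref{lem:gld}. We have $\im\mu=I$, so $\Lambda\cong A/AeA\cong fA/fAeA$. The ideal of $A$ generated by $V$ is
\[
J=I\oplus IU\oplus V\oplus(V\otimes_CU),\qquad\text{and}\qquad A/J=\begin{pmatrix}\Lambda&U/IU\\0&k\end{pmatrix}.
\]
We will find $T$ with $\ann T=J$.

We begin with the minimal projective presentation of $\Lambda_A$. By Lemma \ref{lem:basic}, we have $fAeA\subset\rad A$, so $fA\to\Lambda$ is a projective cover. The module $fAeA$ is generated by $fAe=U$, and its top is
\[
U/(U\cdot e(\rad A)e)=U/UVU=U/IU\cong\Lambda^m.
\]
Choose $u_1,\dots,u_h\in U$ lifting a $k$-basis of $U/IU$, with $u_1=a_1$ and $u_2=a_2$. Then
\[
p=(u_1,\dots,u_h)\colon(eA)^h\to fA
\]
is a minimal projective presentation of $\Lambda_A$. By Proposition \ref{prop:air} (a), we have $\Hom_A(Y,\tau\Lambda)=0$ if and only if the map
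\begin{equation}\label{eq:surj}
Yf\to(Ye)^h,\qquad y\mapsto(yu_1,\dots,yu_h)
\end{equation}
is surjective. This holds for $Y=\Lambda$, as $\Lambda e=0$. So $\Lambda_A$ is $\tau$-rigid. By Proposition \ref{prop:air} (b), there is a $\tau$-tilting module $T$ satisfying (ii), such that $\Fac T$ consists of the modules $Y$ for which \eqref{eq:surj} is surjective.

Let $Y\in\Fac T$ and $z\in Ye$. For $i=1$ and for $i=2$, we can write $z=ya_i$ for some $y\in Yf$. Then $zb_j=ya_ib_j=0$ for all $j\neq i$. Using both values of $i$, we get $zb_j=0$ for every $j$. Hence $YV=0$, and so $J\subset\ann T$.

Conversely, the map $p\otimes_AA/J\colon k^h\to\Lambda\oplus U/IU$ is injective, by the choice of the $u_i$. Its dual is $\Hom_A(p,D(A/J))$, which is therefore surjective. So $D(A/J)\in\Fac T$. The annihilator of this module is $J$, whence $\ann T\subset J$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
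If (a) holds, then $\Lambda$ is a factor algebra of $A$, which is quasi-hereditary by Proposition \ref{prop:dr} (b). So (a) implies (b). By Lemma \ref{lem:bc}, (b) implies (c).

Assume (c). Lemma \ref{lem:cover} and Proposition \ref{prop:tau} give an algebra $A$ with $\gld A\leq2$ and a $\tau$-tilting module $T$ satisfying (i) and (ii). If $A$ were hereditary, then $T$ would be a tilting module, and hence faithful. As $\ann T\neq0$, we have $\gld A=2$, and (a) holds. The final assertion follows from (ii) and Lemma \ref{lem:embed}.
\end{proof}

\section{Examples}

\subsection{First example}

We start with a small counterexample to the conjecture of Suarez. Let $A$ be given by the quiver
\[
\xymatrix{1\ar@<.5ex>[r]^a&2\ar@<.5ex>[l]^b\ar@<.5ex>[r]^c&3\ar@<.5ex>[l]^d}
\]
with relations $ab=0$ and $ba=cd$. This is the Auslander algebra of $k[x]/(x^3)$, so $\gld A=2$. Let
\[
T=\begin{smallmatrix}1\\2\end{smallmatrix}\oplus\begin{smallmatrix}2\\1\end{smallmatrix}\oplus\begin{smallmatrix}1\\2\\3\end{smallmatrix}.
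\]
The last summand is the projective module $P_1$. The first two have minimal projective presentations $ac\colon P_3\to P_1$ and $c\colon P_3\to P_2$. The space $Te_3$ is spanned by $ac\in P_1$, so both $ac\colon Te_1\to Te_3$ and $c\colon Te_2\to Te_3$ are surjective. By Proposition \ref{prop:air} (a), the module $T$ is $\tau$-rigid, and hence $\tau$-tilting.

The sum of the first two summands is $\Lambda=A/Ae_3A$, the algebra of the oriented 2-cycle with radical square zero. Its simple modules have infinite projective dimension. So $\gld\End_A(T)=\infty$ by Lemma \ref{lem:embed}.

\subsection{Second example}

This example illustrates Section 3. Let $\Lambda=k[x]/(x^2)$ with $x$ in degree one. Then $\Lambda^{(3)}$ is the algebra of the oriented 3-cycle $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}1$ with radical square zero. Let $C$ be given by the same quiver with only the relations $ab=bc=0$. We have $\gld C=3$, and Proposition \ref{prop:silt} applies with $I=k\,ca$ and $\varepsilon=e_2$. The resulting algebra $A$ has quiver
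\[
\xymatrix{1\ar[r]^a&2\ar[dl]_b\\3\ar[u]^c\ar[r]_u&4\ar[u]_v}
\]
and relations $ab=bc=bu=0$ and $ca=uv$. It has global dimension $4$. The silting complex is
\[
\p=P_4[1]\oplus P_1\oplus P_2\oplus(P_4\xrightarrow{u}P_3),
\]
and its endomorphism algebra is a one-point extension of the self-injective algebra $\Lambda^{(3)}$.

\subsection{Third example}

Let $k$ have characteristic zero. We construct a triangular algebra $R$ with ten simple modules and an $R$-bimodule $X$ such that $R\ltimes X$ has infinite finitistic dimension. Theorem \ref{Main1} will follow.

Let $\g=\mathfrak{gl}_2(k)$, with matrix units $E_{ij}$, central element $Z=E_{11}+E_{22}$ and natural representation $E=k^2$. Let $U_i(\g)$ denote the standard filtration of the enveloping algebra $U(\g)$. We use the homogenized enveloping algebra (compare \cite{ls})
\[
H=\bigoplus_{i\geq0}U_i(\g)t^i\subset U(\g)[t].
\]
This is an infinite dimensional graded algebra. It is generated in degree one by the central element $t$ and the elements $\hat x=xt$ for $x\in\g$, and $H/tH\cong\Sym\g$. Let $\gr H$ be the category of finitely generated graded left $H$-modules, with shift $N(1)_i=N_{i+1}$. For $N\in\gr H$, let $\overline N$ be the subquotient $N_0\oplus\dots\oplus N_4$.

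The modules in $\gr H$ concentrated in degrees $0,\dots,4$ form the module category of a triangular algebra $\Sigma$ with five simple modules. Its indecomposable projective modules are the $\overline{H(-i)}$ for $0\leq i\leq4$. Let $R$ be the basic algebra whose modules are the morphisms $N'\to N$ of $\Sigma$-modules. It is triangular with ten simple modules, so $\gld R<\infty$.

We define three right exact functors.
\begin{itemize}
\item[(1)] Let $\coker\colon\md R\to\md\Sigma$ be the cokernel functor. The projective $R$-modules are the split monomorphisms between projective $\Sigma$-modules. So $\coker$ preserves projectives, and its left derived functor is the mapping cone, $\cone\colon D^b(R)\to D^b(\Sigma)$.
\item[(2)] Truncation is an equivalence from $\add\bigoplus_{i=0}^4H(-i)$ to $\proj\Sigma$. Let $G\colon\md\Sigma\to\gr H$ be the right exact functor extending its inverse, and let $\mathbf LG$ be the left derived functor.
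\item[(3)] For $N\in\gr H$, the coproduct of $U(\g)$ makes $N\otimes_kE$ a graded $H$-module, on which $t$ acts as $t\otimes1$ and $\hat x$ acts as $\hat x\otimes1+t\otimes x$. The element
\[
\omega=\sum_{i,j}\hat E_{ij}\otimes E_{ji}+(t-\hat Z)\otimes1\ \in\ H_1\otimes_k\End_k(E)
\]
commutes with this action, since $\sum E_{ij}\otimes E_{ji}$ is $\g$-invariant and $t$ and $\hat Z$ are central. We get an exact functor
\[
W\colon\gr H\to\md R,\qquad W(N)=\bigl(\overline{N\otimes E}\xrightarrow{\ \omega\ }\overline{N(1)\otimes E}\bigr).
\]
\end{itemize}
The composite $W\circ G\circ\coker$ is a right exact $k$-linear endofunctor of $\md R$. It is therefore isomorphic to $-\otimes_RX$ for a finite dimensional $R$-bimodule $X$. Since $\coker$ preserves projectives and $W$ is exact, the functor $F=-\lt_RX$ is given by
\begin{equation}\label{eq:F}
F\cong W\circ\mathbf LG\circ\cone.
\end{equation}
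It is easier to compute with the endofunctor $\Psi=\cone\circ\, W\circ\mathbf LG$ of $D^b(\Sigma)$.

A finite dimensional $\g$-module $M$ gives a graded $H$-module $M[t]=\bigoplus_{i\geq0}Mt^i$. For $n\geq0$, let $M_n=\Sym^n(DE)$, and let $L_n$ be the $\Sigma$-module $\overline{M_n[t]}$.

\begin{lemma}\label{lem:psi}
We have $\Psi(L_0)=0$, and $\Psi(L_n)\cong L_{n-1}\oplus L_{n-1}[1]$ for $n\geq1$.
\end{lemma}

\begin{proof}
Let $M$ be a finite dimensional $\g$-module. Homogenizing its Chevalley--Eilenberg resolution gives a complex of graded $H$-modules
\[
0\to H(-4)\otimes{\textstyle\bigwedge^4}\g\otimes M\to\dots\to H(-1)\otimes\g\otimes M\to H\otimes M\to M[t]\to0.
\]
The element $t$ acts injectively on each term. Modulo $t$, we obtain the augmented Koszul complex of $\Sym\g$ tensored with $M$, which is exact. So $t$ acts bijectively on the homology. As the grading is bounded below, the homology vanishes.

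The free modules in this resolution are generated in degrees $0,\dots,4$. Truncating it therefore gives a projective resolution of $\overline{M[t]}$ over $\Sigma$, and applying $G$ recovers the original resolution. Thus $\mathbf LG(\overline{M[t]})\cong M[t]$.

Next, $W(M[t])$ is the endomorphism of $\overline{(M\otimes E)[t]}$ induced by the $\g$-endomorphism
\[
\omega_M=\sum_{i,j}E_{ij}\otimes E_{ji}+(1-Z)\otimes1
\]
of $M\otimes E$. We compute it for $M=M_n$.

Write $L(a,b)$ for the simple $\g$-module of highest weight $(a,b)$. The Casimir element $\sum E_{ij}E_{ji}$ acts on it by $c(a,b)=a^2+b^2+a-b$. We have $E=L(1,0)$ and $M_n=L(0,-n)$, and
\[
M_n\otimes E\cong L(1,-n)\oplus L(0,1-n),
\]
where the second summand is $M_{n-1}$ and is omitted when $n=0$. On a summand $L(a,b)$, the operator $\sum E_{ij}\otimes E_{ji}$ is the scalar $\frac12\bigl(c(a,b)-c(0,-n)-c(1,0)\bigr)$. This equals $0$ on the first summand and $-n-1$ on the second. Also, $1-Z$ acts on $M_n$ as $n+1$. So $\omega_{M_n}$ is the non-zero scalar $n+1$ on $L(1,-n)$, and it is zero on $M_{n-1}$. Taking the cone gives the claim.
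\end{proof}

\begin{proposition}\label{prop:fd}
Let $\Lambda=R\ltimes X$, graded with $X$ in degree one. Then $\fd\Lambda=\infty$, and $\fd\Lambda^{(m)}=\infty$ for all $m\geq2$.
\end{proposition}

\begin{proof}
Let $Y_n$ be the $R$-module $0\to L_n$, so that $\cone(Y_n)=L_n$. By \eqref{eq:F}, we have
\[
\cone(F^jY_n)\cong\Psi^j(L_n)\qquad\text{and}\qquad F^{j+1}Y_n\cong(W\circ\mathbf LG)(\Psi^j(L_n))
\]
for all $j\geq0$. By Lemma \ref{lem:psi}, the object $\Psi^n(L_n)$ is a non-zero direct sum of shifts of $L_0$, and $\Psi^{n+1}(L_n)=0$. Hence $F^nY_n\neq0$ and $F^{n+2}Y_n=0$. Lemma \ref{lem:triv} gives
\[
n\leq\pd(Y_n)_\Lambda<\infty.
\]

The cover $\Lambda^{(m)}$ is the trivial extension of the product of $m$ copies of $R$ by $m$ copies of $X$, each leading from one factor to the next in cyclic order. Place $Y_n$ at the first factor. Its $j$-fold derived tensor product with this bimodule is $F^jY_n$, placed at the factor $j+1$ modulo $m$. So the same inequalities hold over $\Lambda^{(m)}$.
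\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $\Lambda$ be as in Proposition \ref{prop:fd}. The algebra $\Lambda^{(3)}$ is basic, and its diagonal entries are copies of the triangular algebra $R$. So its indecomposable projective modules have endomorphism ring $k$, and it satisfies condition (c) of Theorem \ref{Main2}. That theorem gives an algebra $A$ with $\gld A=2$ and a $\tau$-tilting module $T$ with
\[
\fd\End_A(T)\geq\fd\Lambda^{(3)}=\infty.
\]
This proves (a).

For (b), apply Theorem \ref{Main3} to $\Lambda$ with $\ell=1$ and $m=3$. The resulting endomorphism algebra is a one-point extension of $\Lambda^{(3)}$, so its finitistic dimension is infinite as well.
\end{proof}

\end{document}
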